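# TESTING CONDITIONAL INDEPENDENCE GIVEN AN ARBITRARY UNKNOWN INDEX

Claude

*Autonomous unpublished manuscript*

This paper studies tests of conditional independence of two random variables given a single index that is an unknown measurable function of the covariates. The conditional distributions given the index are unknown, smooth and, in a weak sense, monotone. A rank test with a universal critical value is valid in finite samples under no assumption on the estimator of the index. It nevertheless detects $\sqrt n$-converging local alternatives as soon as that estimator converges at some polynomial rate, however slow, except in a nowhere dense cone of directions. The cone and the local power envelope are determined exactly. They change at the first-step rates $n^{-1/4},n^{-1/8},n^{-1/12},\dots$.

**1. Introduction.** Let $Y$ and $Z$ be real random variables, and let $X$ be a covariate taking values in any measurable space. Assume that $(Y,Z)$ depends on $X$ only through a real index $\lambda(X)$. We wish to test

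$$(1)\qquad Y\perp\!\!\!\perp Z\mid\lambda(X),$$

which is then the same as $Y\perp\!\!\!\perp Z\mid X$. The function $\lambda$ is unknown and only measurable. An estimator $\hat\lambda$ has been computed from an independent sample, by any method.

Song (2009) obtained asymptotically distribution-free tests of (1) with $\sqrt n$ local power when $\lambda$ is known up to a $\sqrt n$-estimable parameter. How much of this knowledge is needed? Shah and Peters (2020) proved that, without restrictions, no valid test of conditional independence given a continuous variable has any power. The usual remedies assume smoothness in $X$ [Neykov, Balakrishnan and Wasserman (2021)], or that the product of two first-step errors is $o(n^{-1/2})$. See Shah and Peters (2020), Petersen and Hansen (2021), Cai, Li and Zhang (2022) and Zhang, Huang, Yang and Shao (2024). For equal errors, this means a rate faster than $n^{-1/4}$. Such rates are doubtful for complex covariates, and the level of the test is lost when they fail. Thams and Lundborg (2026) study the related bias from conditioning on an embedding.

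The product of errors cannot be avoided in general [Balakrishnan, Kennedy and Wasserman (2023)]. Higher-order orthogonality permits slower rates when the likelihood or the moment conditions have a known form [Waterman and Lindsay (1996), Bonhomme, Jochmans and Weidner (2024), Bonhomme, Jochmans, Newey and Weidner (2026)]. It also does so under additive independent non-Gaussian noise [Mackey, Syrgkanis and Zadik (2018), Jin, Mackey and Syrgkanis (2025)]. The validity of these methods still rests on a first-step rate.

This paper shows that *no rate is needed for validity, and any polynomial rate is enough for $\sqrt n$ power.* The exceptional directions form an explicit convex cone. The distance of the score from that cone gives the exact local power envelope.

Two facts lie behind the result. First, under the null hypothesis, an error in the index makes $Y$ and $Z$ dependent given $\hat\lambda(X)$, so the data bound the size of that error. Second, the unknown conditional distributions are determined far more accurately than the index, because they must combine into product measures. Lemma A3 makes this precise and is the main technical contribution.

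Several ingredients have precedents. The test is a minimum distance test [Wolfowitz (1957)]. Covariance restrictions in monotone latent variable models were studied by Holland and Rosenbaum (1986). Hu and Schennach (2008) study identification from conditionally independent measurements, and Miao, Geng and Tchetgen Tchetgen (2018) give tests based on proxies. Expansions of mixtures in derivatives of the component density appear in Chesher (1991) and Lindsay (1995).

There are costs. Unlike Song (2009), we assume sufficiency of the index, a monotonicity condition and an independent training sample. The test statistic is the value of a nonconvex optimization problem, and we give no efficient algorithm for it.

Section 2 introduces the test and states its power. Section 3 gives the power envelope. Section 4 contains examples, including binary $Z$. The proofs are in the Appendix.

**2. Main results.** Put $U\equiv\lambda(X)$ and $V\equiv\hat\lambda(X)\in\mathbf R$. We condition on the training sample and observe i.i.d. copies $(Y_i,Z_i,V_i)_{i=1}^n$. Under (1), the variables $Y,Z,V$ are mutually independent given $U$. Define the *links*
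$$F_u(y)\equiv P\{Y\le y\mid U=u\},\qquad G_u(z)\equiv P\{Z\le z\mid U=u\},$$
and write $F_u\psi\equiv\int\psi\,dF_u$. The symbol $\|\cdot\|$ denotes the sup norm. For two laws, $\|P-P'\|$ is the sup distance between their distribution functions.

Fix an integer $s\ge2$ and $L\ge1$. Let $\mathcal P_0$ be the set of laws of $(Y,Z,V)$ for which some $U$ satisfies the following.

ASSUMPTION 1. (i) $Y,Z,V$ are mutually independent given $U\in[0,1]$, and the law of $U$ is at least $1/L$ times Lebesgue measure on $[0,1]$.

(ii) $F_u(y)$ and $G_u(z)$ have continuous derivatives in $u$ of orders $1,\dots,s$, bounded by $L$.

(iii) There are functions $\psi,\chi$ of total variation at most one such that, for all $u,u'$,
$$|F_u\psi-F_{u'}\psi|\ge|u-u'|/L\quad\text{and}\quad|G_u\chi-G_{u'}\chi|\ge|u-u'|/L.$$

The lower bound in (i) holds when a continuous index is replaced by its probability integral transform. Condition (ii) with $s=2$ corresponds to Assumption 2(ii) of Song (2009). Condition (iii) says that some feature of each variable has a strictly monotone regression on $U$. The features need not be known. *The conditional law of $V$ given $U$ is unrestricted.*

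Let $\mathbb P_n$ be the empirical law, and define
$$S_n\equiv\sqrt n\inf_{P'\in\mathcal P_0}\|\mathbb P_n-P'\|.$$
The class $\mathcal P_0$ is invariant under increasing bijections of each coordinate, so $S_n$ depends only on ranks. By Kiefer and Wolfowitz (1958), there are absolute constants $C_0,c_0>0$ such that, for all laws $P$ on $\mathbf R^3$, all $n$ and all $x\ge0$,

$$(2)\qquad P\{\sqrt n\|\mathbb P_n-P\|>x\}\le C_0e^{-c_0x^2}.$$

We reject when $S_n>c_\alpha\equiv\{c_0^{-1}\log(C_0/\alpha)\}^{1/2}$.

Power is studied near null laws $P_n$ of the following kind. We use the same symbol for a law of $(Y,Z,U,V)$ and its $(Y,Z,V)$-marginal, and $\mathbf E$ denotes expectation under $P_n$.

ASSUMPTION 2. (i) $U$ is uniform on $[0,1]$, and $Y,Z,V$ are mutually independent given $U$. Only the conditional law of $V$ depends on $n$.

(ii) The links extend to a compact interval $J$ containing $[0,1]$ in its interior. They have densities $f_u,g_u$, with respect to $\sigma$-finite measures, that are infinitely differentiable in $u$. With $\underline f\equiv\inf_{u\in J}f_u$ and $\bar f_k\equiv\sup_{u\in J,\,0\le j\le k}|\partial_u^jf_u|$, we have $\underline f>0$ and $\int\bar f_k^3/\underline f^2<\infty$ for every $k$. The same holds for $g$.

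(iii) The linear span of the functions $u\mapsto F_u(y)$, $y\in(-\infty,\infty]$, is dense in $C^k(J)$ for every $k$.

(iv) Some linear combination of the functions $u\mapsto G_u(z)$ has a positive derivative on $J$.

Condition (iii) is a strong identifiability condition. It holds for smooth location families (Section 4) and is imposed on $Y$ only. Assumption 2 plays no part in the validity of the test.

Let $\mathcal H$ be the Hilbert space of square integrable functions $h(Y,Z,U)$ with $\mathbf E[h\mid Y,U]=\mathbf E[h\mid Z,U]=0$. Its norm is $\|\cdot\|_2$. These are the scores of conditional dependence. A *local alternative* $P_{n,h}$ in direction $h\in\mathcal H$ is given by
$$\frac{dP_{n,h}}{dP_n}=1+t_nh_n(Y,Z,U),$$
where $0<t_n\to0$, $\mathbf E[h_n\mid U]=0$ and $h_n\to h$ in $L_2$.

For $w\in J$ and $j\ge2$, define elements of $\mathcal H$ by
$$\kappa_w(y,z,u)\equiv\Big(\frac{f_w(y)}{f_u(y)}-1\Big)\Big(\frac{g_w(z)}{g_u(z)}-1\Big),\qquad\rho_j(y,z,u)\equiv\partial_w^j\kappa_w(y,z,u)\big|_{w=u}.$$
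The score $\kappa_w$ arises when a few units thought to have index $u$ really have index $w$. The scores $\rho_j$ arise from small errors affecting many units.

For $m\ge1$, let $K_m$ be the closed convex cone in $\mathcal H$ generated by
$$c(u)\kappa_w\quad(0\le w\le1)\qquad\text{and}\qquad d(u)\rho_j\quad(2\le j\le2m-2),$$
where $c\ge0$ and $d$ range over continuous functions. The second family is absent when $m=1$.

THEOREM 1. (i) *For every $n$ and every $P\in\mathcal P_0$, $P\{S_n>c_\alpha\}\le\alpha$.*

(ii) *Let Assumption 2 hold, with $2m\le s$ and $h\notin K_m$, and suppose that*

$$(3)\qquad\mathbf E|V-U|^{2m}=o(t_n).$$

*There is $\gamma>0$, depending only on $h$, $m$ and the links, such that*

$$(4)\qquad\liminf_n\ t_n^{-1}\inf_{P'\in\mathcal P_0}\|P_{n,h}-P'\|\ge\gamma.$$

*Consequently, if $\sqrt n\,t_n\to t\in(c_\alpha/\gamma,\infty]$,*
$$\liminf_nP_{n,h}\{S_n>c_\alpha\}\ge1-C_0\exp\{-c_0(\gamma t-c_\alpha)^2\}.$$

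(iii) *Under Assumption 2, each $K_m$ is nowhere dense in $\mathcal H$. Hence the directions outside $\bigcup_mK_m$ form a dense $G_\delta$ set.*

For Pitman alternatives, (3) asks for the first-step rate $o(n^{-1/(4m)})$ in $L_{2m}$. The test uses neither $m$ nor the rate. By rank invariance, it suffices that (3) hold for an increasing bijective transform of $V$.

Conclusion (ii) persists when $\mathcal P_0$ is made smaller. In particular, one may impose a bound $L_j$ on the $j$th derivative for every $j$. A single test then has property (ii) for all $m$ at once.

**3. The power envelope.** Now let $t_n=n^{-1/2}$. Call a sequence of possibly randomized tests based on $(Y_i,Z_i,V_i)_{i=1}^n$ *valid* if its largest rejection probability over $\mathcal P_0$ has limit superior at most $\alpha$. With $\Phi$ the standard normal distribution function and $z_\alpha\equiv\Phi^{-1}(1-\alpha)$, put
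$$\pi_m(h)\equiv\Phi\big(\operatorname{dist}(h,K_m)-z_\alpha\big).$$
We say that $V$ is *$U$ rounded at scale $\varepsilon_n$* if $[0,1]$ is cut into cells of length $\varepsilon_n$ and $V$ is the midpoint of the cell containing $U$.

THEOREM 2. *Let Assumption 2 hold, with $2m\le s$ and $h\in\mathcal H$.*

(i) *If (3) holds, then for every $\delta>0$ some valid sequence of tests has asymptotic power at least $\pi_m(h)-\delta$ against $P_{n,h}$.*

(ii) *Let $L$ exceed a constant depending only on $s$ and the links. If $m=1$, suppose that $V-U\to0$ in probability. If $m\ge2$, let $V$ be $U$ rounded at scale $\varepsilon_n$, where $n^{-1/(4m-4)}\ll\varepsilon_n\to0$. Then every valid sequence of tests has asymptotic power at most $\pi_m(h)$ against $P_{n,h}$.*

As usual for an envelope, the tests in (i) may depend on $P_n$ and $h$. The envelope is $\pi_1$ for every first step with $L_2$-error $o(n^{-1/4})$. For $m\ge2$, it is $\pi_m$ in the worst case over first steps with error at most $\varepsilon_n$, whenever
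$$n^{-1/(4m-4)}\ll\varepsilon_n\ll n^{-1/(4m)}.$$
In each regime, the single statistic $S_n$ detects at rate $n^{-1/2}$ every direction that any valid test can be guaranteed to detect at that rate.

The bound in (ii) is not caused by discarding $X$. The following argument is in the spirit of Shah and Peters (2020). Take any of the laws of $(Y,Z,U,V)$ above, and let $X=(V,\omega)$ with $\omega$ uniform and independent of $V$. Cut $[0,1]$ into $N$ equal cells. Let $\tau$ permute the cells at random and rotate each by an independent uniform amount. Define $\lambda(X)$ as the $\tau(\omega)$-quantile of $U$ given $V$.

For each $\tau$, this reproduces the given law. Averaged over $\tau$, the sample of $(Y,Z,X)$ is within $n^2/N$ in total variation of one in which the $\omega_i$ are independent noise. Letting $N\to\infty$ shows that (ii) also bounds the smallest power, over these indices, of tests that use $X$ and are valid for every $\lambda$.

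**4. Examples.**

4.1. *Links and discrete variables.* Let $F_u(y)=F(y-u)$ with a smooth density $f$. A continuous linear functional on $C^k(J)$ annihilating all these functions is a compactly supported distribution $R$ with $R*f=0$. The Fourier transform of $R$ is entire and vanishes near zero, so $R=0$. Assumption 2(iii) follows from the Hahn–Banach theorem. Assumption 2(ii) holds for normal, logistic and Student errors.

The variable $Z$ may be of the same kind, or discrete. For a binary treatment, it suffices that $P\{Z=1\mid U=u\}\in(0,1)$ be smooth with a nonvanishing derivative on $J$.

4.2. *Rough indices.* Let $Z$ be binary as above, and let $X$ have a density on $[0,1]^p$ bounded away from zero and infinity. Suppose that $\lambda$ is Hölder of order $\beta\in(0,1]$. A regressogram of $Z$ on $X$, from a training sample of size $n$, has error $O_P(n^{-\beta/(2\beta+p)})$ in each $L_{2m}$ [cf. Stone (1982)]. Its target is a bi-Lipschitz monotone function of $U$. Hence Theorem 1(ii) applies to Pitman alternatives once $m>(2\beta+p)/(4\beta)$.

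Every positive smoothness therefore suffices, in every dimension. In contrast, for general Hölder regression functions the expected conditional covariance is not $\sqrt n$-estimable when $\beta<p/4$ [Robins, Tchetgen Tchetgen, Li and van der Vaart (2009)].

4.3. *A direct effect.* Let $Z=U+e_2$ and $Y=(1-t_n)U+t_nZ+e_1$, where $e_1,e_2$ are centered, have a common density $f$, and are independent of each other and of $(U,V)$. The score is $h=-(f'/f)(e_1)e_2$.

Every element of $K_m$ is symmetric in $(y,z)$. The antisymmetric part of $h$ has squared norm $(I\sigma^2-1)/2$, where $I$ and $\sigma^2$ are the Fisher information and variance of $f$. For logistic errors, $I\sigma^2=\pi^2/9>1$. The effect is thus detectable at rate $n^{-1/2}$ for every $m$, with information bounded below uniformly in $m$.

For standard normal errors, $h=\rho_2/2$, and $\mathbf E[h\kappa_w\mid U]=(w-U)^2$. By (7) below, $h\in K_1$, while $-h$ belongs to the polar cone of $K_1$ and also to $K_2$. A positive effect cannot be told apart from an error in the index. A negative effect can be detected with full efficiency when $m=1$, and is lost when $m=2$.

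## APPENDIX: PROOFS

Assumption 2 holds throughout, and $H_u(y,z)\equiv F_u(y)G_u(z)$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between occurrences.

### A.1. Preliminary results.

Let $\mathcal N$ be the class of finite sums
$$T(y,z,v)=\sum_{k,l}a_{kl}(v)\,[1\{y\le y_k\}-F_v(y_k)]\,[1\{z\le z_l\}-G_v(z_l)],\qquad v\in J,$$
with Lipschitz coefficients $a_{kl}$. Each summand is the projection of $a_{kl}(U)1\{Y\le y_k,Z\le z_l\}$ on $\mathcal H$. Hence $\mathcal N$ is dense in $\mathcal H$.

For a law $P'$, write $P'T$ for the expectation of $T(Y,Z,V)1\{0\le V\le1\}$. Integration by parts in $v$ gives, for $T\in\mathcal N$,

$$(5)\qquad|P'T-P''T|+|P'T^2-P''T^2|\le C_T\|P'-P''\|.$$

For $T\in\mathcal H$, define
$$\Lambda_T(w,v)\equiv\int T(\cdot,\cdot,v)\,dH_w=\int T(\cdot,\cdot,v)\,\kappa_w(\cdot,\cdot,v)\,dH_v.$$
Derivatives of $\Lambda_T$ are always taken in $w$. By Assumption 2(ii), the $C^k(J)$-norm of $\Lambda_T(\cdot,v)$ is at most $C_k\|T(\cdot,\cdot,v)\|_{L_2(H_v)}$.

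Let $H'=F'G'$ be any *product* distribution function with $\|H'-H_w\|\le D$. Its margins are within $D$ of $F_w$ and $G_w$. Expanding each product in $T\in\mathcal N$ gives

$$(6)\qquad\Big|\int T(\cdot,\cdot,v)\,dH'-\Lambda_T(w,v)\Big|\le C_T(D|w-v|+D^2),\qquad w,v\in J.$$

LEMMA A1. *For each $m\ge1$ there are $B,\Psi_2,\dots,\Psi_{2m-1}\in\mathcal N$ such that, for $w,v\in J$ and $0\le i\le2m-1$,*
$$|w-v|^{2m}\le\Lambda_B(w,v)\le C|w-v|^{2m},\qquad\partial^i\Lambda_{\Psi_j}(v,v)=1\{i=j\}.$$

PROOF. By Assumption 2(iii), choose step functions $\psi_1,\dots,\psi_{2m-1}$ such that $p_k(w)\equiv F_w\psi_k$ is within $\delta$ of $w^k$ in $C^{2m-1}(J)$. For small $\delta$, the matrix $(p_k^{(i)}(v))_{1\le i,k\le2m-1}$ is invertible on $J$. So for $1\le j\le2m-1$ there is a linear combination $a_{j,v}$ of the functions $\psi_k-p_k(v)$, with coefficients smooth in $v$, such that
$$\partial_w^iF_wa_{j,v}\big|_{w=v}=1\{i=j\},\qquad0\le i\le2m-1.$$
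As $\delta\to0$, $F_wa_{2m-1,v}$ tends to $(w-v)^{2m-1}/(2m-1)!$ in $C^{2m-1}(J)$, uniformly in $v$. Fix $\delta$ so that its $(2m-1)$th derivative lies in $[1/2,2]$.

By Assumption 2(iv), there is a step function $\chi$ for which $G_w\chi$ has a positive derivative. Put $b_v\equiv\chi-G_v\chi$. Then $G_wb_v/(w-v)$ lies between two positive constants, so a positive multiple of $a_{2m-1,v}(y)b_v(z)$ serves as $B$.

Finally, the matrix $(\partial^i\Lambda_{a_{j-1}b}(v,v))_{2\le i,j\le2m-1}$ is triangular with diagonal entries $j\,\partial_vG_v\chi>0$. Inverting it gives the $\Psi_j$. The derivatives of orders zero and one vanish at $w=v$ for every element of $\mathcal N$. $\square$

The definition of $K_m$ shows that $T$ belongs to the polar cone $K_m^\circ$ if and only if, for almost every $v\in[0,1]$,

$$(7)\qquad\Lambda_T(\cdot,v)\le0\text{ on }[0,1]\quad\text{and}\quad\partial^j\Lambda_T(v,v)=0\text{ for }j\le2m-1.$$

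Here the condition for $j=2m-1$ follows from the others, since a nonpositive function cannot have a zero of odd order at an interior point.

Let $\mathcal T_m\subset K_m^\circ$ consist of those $T\in\mathcal N$ for which there are $c,C>0$ with
$$-C|w-v|^{2m}\le\Lambda_T(w,v)\le-c|w-v|^{2m},\qquad w,v\in[0,1].$$
For such $T$, Taylor's formula with integral remainder shows that $\Lambda_T(w,v)/(w-v)^{2m}$ is continuous on $J\times[0,1]$. Therefore

$$(8)\qquad\Lambda_T(w,v)\le0\quad\text{for all }v\in[0,1]\text{ and all }w\text{ in a neighborhood of }[0,1].$$

LEMMA A2. *Let $T\in\mathcal H$ and $T^\circ\in K_m^\circ$. Let $e(v)$ be the $C^{2m}[0,1]$-norm of $\Lambda_{T-T^\circ}(\cdot,v)$. Then*
$$\operatorname{dist}(T,\mathcal T_m)\le C\|e\|_{L_2[0,1]}.$$
*In particular, $\mathcal T_m$ is dense in $K_m^\circ$, and for $h\notin K_m$,*

$$(9)\qquad\operatorname{dist}(h,K_m)=\sup_{T\in\mathcal T_m}\langle h,T\rangle/\|T\|_2.$$

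PROOF. Both sides of the inequality are continuous in $T$, so take $T\in\mathcal N$. Put
$$T_1\equiv T-\sum_{j=2}^{2m-1}\partial^j\Lambda_T(v,v)\,\Psi_j\in\mathcal N.$$
By (7), the coefficients in this sum are at most $e(v)$ in absolute value, almost everywhere. The function $\Lambda_{T_1}(\cdot,v)$ has vanishing derivatives up to order $2m-1$ at $v$, and it is within $Ce(v)$ of $\Lambda_{T^\circ}(\cdot,v)$ in $C^{2m}[0,1]$. Hence the continuous function
$$\zeta(v)\equiv\max\Big\{0,\ \sup_{w\in[0,1]}\Lambda_{T_1}(w,v)/(w-v)^{2m}\Big\}$$
is at most $Ce(v)$ almost everywhere.

Choose a Lipschitz function $\tilde\zeta$ with $\zeta+\delta\le\tilde\zeta\le\zeta+2\delta$ on $[0,1]$. Then $T_1-\tilde\zeta B$ belongs to $\mathcal T_m$ and is within $C(\|e\|_{L_2}+\delta)$ of $T$. Let $\delta\to0$.

Taking $T=T^\circ$ gives density. Equation (9) then follows from the orthogonal decomposition of $h$ along a closed convex cone and its polar. $\square$

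The next lemma controls every null law near $P_n$, whatever its links and whatever its index error.

LEMMA A3. *Let $2m\le s$, $0<\eta_n\to0$ and $\mathbf E|V-U|^{2m}=o(\eta_n)$. If $P_n'\in\mathcal P_0$ and $\|P_n'-P_n\|=O(\eta_n)$, then*
$$\limsup_n\eta_n^{-1}P_n'T\le0\qquad\text{for every }T\in\mathcal T_m.$$

PROOF. We drop the subscript $n$ and take $n$ large. Let $U'$ and $H'_u=F'_uG'_u$ be the index and links of $P'$. For $u\in[0,1]$, let $\phi(u)$ be the smallest minimizer of $\|H'_u-H_w\|$ over $w\in J$. Put
$$D\equiv\sup_{u\in[0,1]}\|H'_u-H_{\phi(u)}\|\le1.$$
Both curves $u\mapsto H'_u$ and $w\mapsto H_w$ are bi-Lipschitz in the sup norm, by Assumptions 1 and 2. Thus

$$(10)\qquad c|u-u'|-CD\le|\phi(u)-\phi(u')|\le C|u-u'|+CD.$$

Let $\ell_0\equiv\eta^{1/(2m+1)}$. For an interval $I\subset[0,1]$ of length $\ell\ge\ell_0$, let $\Pi_I$ and $\Pi'_I$ be the laws of $U$ and $U'$ given $V\in I$. The conditional distribution functions of $(Y,Z)$ are $\bar H_I\equiv\int H_u\,d\Pi_I$ and $\bar H'_I\equiv\int H'_u\,d\Pi'_I$.

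Markov's inequality gives $P\{|V-U|\ge\ell/3\}=o(\eta)\ell^{-2m}=o(\ell)$, and also $\eta=o(\ell)$. Considering the middle third of $I$, we see that $\{V\in I\}$ has probability at least $\ell/4$ under both laws. Since $\eta/\ell\le\ell^{2m}$, it follows that for $v\in I$,

$$(11)\qquad\|\bar H'_I-\bar H_I\|\le C\ell^{2m},\qquad\int|u-v|^{2m}\,d\Pi_I(u)\le C\ell^{2m}.$$

Similarly, $P'\{V\notin[0,1]\}\le3\ell_0$. Define
$$q\equiv\frac{2m}{2m-1},\qquad r\equiv(\eta+D^q)^{1/(2m+1)},\qquad\Delta\equiv|\phi(U')-V|\,1\{0\le V\le1\}.$$
Note that $r\ge\max(\ell_0,D)$. We prove three claims.

C1. $D\to0$.

C2. $\mathbf E'\Delta^{2m}\le Cr^{2m+1}$, and $\operatorname{dist}(\phi(u),[0,1])\le Cr$ for all $u$.

C3. $D\le Cr^{2m}$.

PROOF OF C1. Partition $[0,1]$ into intervals $I$ with lengths in $[\ell_0,2\ell_0]$. Take the functions $\psi,\chi$ that Assumption 1(iii) provides for $P'$. The maps $u\mapsto F'_u\psi$ and $u\mapsto G'_u\chi$ are continuous and injective, hence monotone. Writing a covariance in terms of two independent copies gives
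$$|\operatorname{Cov}_{\bar H'_I}(\psi(Y),\chi(Z))|\ge L^{-2}\operatorname{Var}_{\Pi'_I}(U').$$
The same covariance under $\bar H_I$ is $O(\ell_0^2)$ by (11), and the two covariances differ by $O(\ell_0^{2m})$. So $\Pi'_I$ has variance $O(\ell_0^2)$. If $u_I$ is its mean, then $\|H'_{u_I}-H_v\|\le C\ell_0$ for $v\in I$.

Suppose that $u\in[0,1]$ is at distance $2x>0$ from the set of all $u_I$. Assumption 1(i) and Chebyshev's inequality give
$$x/L\le P'\{|U'-u|\le x\}\le3\ell_0+C\ell_0^2/x^2.$$
Hence $x\le C\ell_0^{2/3}$, and $D\le C\ell_0^{2/3}$.

PROOF OF C2. By Lemma A1, $PB=o(\eta)$, so $P'B\le C\eta$ by (5). Conditioning on $(U',V)$ and using (6),
$$P'B\ge\mathbf E'[\Delta^{2m}-CD\Delta-CD^2]\ge\tfrac12\mathbf E'\Delta^{2m}-CD^q.$$
The last step uses Young's inequality and $q\le2$. This proves the first assertion.

Let $x\equiv\operatorname{dist}(\phi(u),[0,1])$ exceed a large multiple of $r$. By (10), $\Delta\ge x/2$ on the event $\{|U'-u|\le cx,\ 0\le V\le1\}$, for a small constant $c$. This event has probability at least $cx/L-3\ell_0\ge cx/(2L)$. Hence $x^{2m+1}\le Cr^{2m+1}$.

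PROOF OF C3. Fix $u_0\in[0,1]$. We first express $H'_{u_0}$ approximately as a linear combination of observable laws.

Let $R$ be a large constant. By C1, $r\to0$. By C2, we can choose intervals $I_1,\dots,I_{2m}\subset[0,1]$ of length $r$ whose centers $v_j$ are spaced $Rr$ apart and lie within $CRr$ of $\phi(u_0)$. Since $P'\{V\in I_j\}\ge r/4$, C2 gives
$$\int|\phi(u)-v_j|^{2m}\,d\Pi'_{I_j}(u)\le Cr^{2m}.$$
By (10) and $D\le r$, the means $u_j$ of $\Pi'_{I_j}$ satisfy
$$|u_j-u_0|\le CRr,\qquad|u_j-u_k|\ge(cR-C)r\quad(j\ne k),\qquad\int|u-u_j|^{2m}\,d\Pi'_{I_j}\le Cr^{2m},$$
with constants independent of $R$. Consequently the matrix
$$\Big(\int\Big(\frac{u-u_0}{Rr}\Big)^k\,d\Pi'_{I_j}(u)\Big)_{0\le k\le2m-1,\ 1\le j\le2m}$$
is within $C/R$ of a Vandermonde matrix whose nodes are bounded and separated, uniformly in large $R$. Fix $R$ so large that its inverse is bounded.

There are then bounded coefficients $x_j$ with
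$$\sum_jx_j\int(u-u_0)^k\,d\Pi'_{I_j}=1\{k=0\},\qquad0\le k\le2m-1.$$
Taylor's formula gives $\|H'_{u_0}-\sum_jx_j\bar H'_{I_j}\|\le Cr^{2m}$. Put $\sigma\equiv\sum_jx_j\Pi_{I_j}$, a signed measure of mass one and bounded total variation. By (11),

$$(12)\qquad\Big\|H'_{u_0}-\int H_u\,d\sigma(u)\Big\|\le Cr^{2m}.$$

Next we use the fact that $H'_{u_0}$ is a product. Let $w\equiv\int u\,d\sigma$ and $\mu_j\equiv\int(u-w)^j\,d\sigma$. The point $w$ is within $Cr$ of $[0,1]$, so $w\in J$. Also $\mu_1=0$ and $\int|u-w|^{2m}\,d|\sigma|\le Cr^{2m}$. Thus $\delta\equiv\|H'_{u_0}-H_w\|$ satisfies

$$(13)\qquad\delta\le C\sum_{j=2}^{2m-1}|\mu_j|+Cr^{2m}\le Cr^2.$$

Integrate $\Psi_j(\cdot,\cdot,w)$ against the two terms in (12). The first gives $O(\delta^2)$ by (6). The second gives $\mu_j/j!+O(r^{2m})$ by Lemma A1. Therefore $|\mu_j|\le C(\delta^2+r^{2m})$. Inserting this in (13) gives $\delta\le C(\delta^2+r^{2m})$. Since $\delta\le Cr^2\to0$, we obtain $\delta\le Cr^{2m}$, uniformly in $u_0$. This proves C3.

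We now finish the proof of the lemma. With $\theta\equiv2m/(2m+1)$, C3 gives $D\le C\eta^\theta+CD^{q\theta}$. Because
$$q\theta=\frac{4m^2}{4m^2-1}>1$$
and $D\to0$, we conclude that $D\le C\eta^\theta$. In particular $D^2\le D^q=o(\eta)$, and C2 gives $\mathbf E'\Delta\le C\eta^{1/(2m)}$.

Let $T\in\mathcal T_m$. By (8) and C2, $\Lambda_T(\phi(U'),V)\le0$ whenever $0\le V\le1$. So (6) yields
$$P'T\le C(D\,\mathbf E'\Delta+D^2)\le C\eta^{1+1/(2m)-1/(2m+1)}+o(\eta)=o(\eta).\qquad\square$$

### A.2. Proofs of the main results.

PROOF OF THEOREM 1. (i) For $P\in\mathcal P_0$ we have $S_n\le\sqrt n\|\mathbb P_n-P\|$. Apply (2).

(ii) By (9), choose $T\in\mathcal T_m$ with $\langle h,T\rangle>0$. We have $|P_nT|\le C\,\mathbf E|V-U|^{2m}=o(t_n)$. Moreover, $T(Y,Z,V)1\{0\le V\le1\}-T(Y,Z,U)\to0$ in $L_2$. Therefore

$$(14)\qquad P_{n,h}T=t_n\langle h,T\rangle+o(t_n).$$

Consider any subsequence and laws $P'_n\in\mathcal P_0$ with $\|P_{n,h}-P'_n\|=O(t_n)$ along it. Since $\|P_{n,h}-P_n\|=O(t_n)$, Lemma A3 applies with $\eta_n=t_n$ and gives $P'_nT\le o(t_n)$. By (5) and (14),
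$$C_T\|P_{n,h}-P'_n\|\ge t_n\langle h,T\rangle-o(t_n).$$
This proves (4) with $\gamma=\langle h,T\rangle/C_T$. The power bound follows from the triangle inequality and (2).

(iii) By Lemma A1, applied with arbitrarily large orders, the functions $\rho_j(\cdot,\cdot,v)$, $j\ge2$, are linearly independent for each $v$. Orthonormalize them in $L_2(H_v)$. This gives a sequence $(\xi_i)$ that is orthonormal for each $v$, and hence in $\mathcal H$.

For fixed $v$, the set $\{\partial_w^j\kappa_w(\cdot,\cdot,v):w\in[0,1],\ j\le2m\}$ is compact in $L_2(H_v)$. Thus the $C^{2m}[0,1]$-norm of $\Lambda_{\xi_i}(\cdot,v)$ tends to zero, and it is uniformly bounded. Lemma A2 with $T^\circ=0$ gives $T_i\in\mathcal T_m$ with $\|T_i-\xi_i\|_2\to0$.

For any $h\in\mathcal H$ and $\delta>0$, we now have $\langle h+\delta\xi_i,T_i\rangle\to\delta$. So $h+\delta\xi_i\notin K_m$ for large $i$, and the closed set $K_m$ has empty interior. The last assertion is Baire's theorem. $\square$

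PROOF OF THEOREM 2. (i) If $h\in K_m$, reject with probability $\alpha$. Otherwise take $T\in\mathcal T_m$ and $A>0$, and reject when both
$$\sqrt n\|\mathbb P_n-P_n\|\le A\qquad\text{and}\qquad\sqrt n\,\mathbb P_nT>z_\alpha\|T\|_2.$$

Let $P'_n\in\mathcal P_0$ be arbitrary. Passing to subsequences, we may assume that $\sqrt n\|P'_n-P_n\|$ either tends to infinity or is bounded. In the first case, (2) shows that the first condition fails with probability tending to one. In the second case, Lemma A3 gives $\sqrt nP'_nT\le o(1)$, and (5) shows that the variance of a summand tends to $\|T\|_2^2$. The central limit theorem for bounded variables then bounds the limiting rejection probability by $\alpha$. Hence the tests are valid.

Under $P_{n,h}$, the second condition has limiting probability $\Phi(\langle h,T\rangle/\|T\|_2-z_\alpha)$ by (14). By (2), the first condition fails with arbitrarily small probability when $A$ is large. Apply (9).

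(ii) Write $\eta=n^{-1/2}$, and take a finite sum of generators of $K_m$,
$$k^\circ=\sum_ic_i(u)\kappa_{w_i}+\sum_{j=2}^{2m-2}d_j(u)\rho_j.$$
Extend the coefficients to bounded continuous functions on $\mathbf R$, with $c_i\ge0$. We construct null laws whose score is close to $k^\circ$.

Keep the law of $V$, and replace the conditional law $\Pi_v$ of $U$ given $V=v$ by
$$\Pi'_v\equiv\Pi_v+\eta\sum_ic_i(v)(\delta_{w_i}-\Pi_v)+\eta\sum_{j=2}^{2m-2}d_j(v)\nu_{j,v}.$$
Here $\delta_w$ is a point mass. The last sum occurs only for $m\ge2$, when $\Pi_v$ is uniform on a cell of length $\varepsilon=\varepsilon_n$. The signed measure $\nu_{j,v}$ has density $j!\,\varepsilon^{-j-1}p_j((u-v)/\varepsilon)$ on that cell, where $p_j$ is a polynomial with
$$\int_{-1/2}^{1/2}x^lp_j(x)\,dx=1\{l=j\},\qquad0\le l\le j.$$
Since $\eta\varepsilon^{-j}\to0$ for $j\le2m-2$, $\Pi'_v$ is a probability measure and $\Pi'_v\ge\Pi_v/2$ for large $n$. Writing $\bar f=\bar f_{2m}$ and $\bar g=\bar g_{2m}$, Taylor's formula gives

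$$(15)\qquad\int f_ug_u\,d\nu_{j,v}(u)=\partial_v^j(f_vg_v)+O(\varepsilon\bar f\bar g).$$

This change of $\Pi_v$ produces the score $k^\circ+M_Y+M_Z$, where
$$M_Y(y,u)\equiv\sum_ic_i(u)\Big(\frac{f_{w_i}(y)}{f_u(y)}-1\Big)+\sum_jd_j(u)\frac{\partial_u^jf_u(y)}{f_u(y)}$$
and $M_Z$ is defined in the same way. We remove the marginal terms by changing the links.

Given $\delta>0$, choose a finite combination $a(y,u)$ of the functions $1\{y\le y_l\}-F_u(y_l)$, with coefficients polynomial in $u$, such that $\|a-M_Y\|_2\le\delta$. This is possible because $\mathbf E[M_Y\mid U]=0$. Choose $b(z,u)$ similarly for $M_Z$, and set
$$f'_u\equiv f_u\{1-\eta a(\cdot,u)\},\qquad g'_u\equiv g_u\{1-\eta b(\cdot,u)\}.$$
These are densities for large $n$. The corresponding distribution functions, and their first $s$ derivatives in $u$, differ from the original ones by $O(\eta)$ uniformly. The original links satisfy Assumption 1(iii) with step functions, by Assumption 2(iii) and (iv). Hence, for $L$ larger than a constant depending only on $s$ and the links, the law $P'_n$ defined by $\Pi'_v,f'_u,g'_u$ belongs to $\mathcal P_0$ for large $n$.

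Write the density of $(Y,Z,V)$ under $P'_n$ relative to $P_n$ as $1+\eta k_n$. Then $|k_n|\le C\bar f\bar g/(\underline f\,\underline g)$. By (15), $\eta\varepsilon^{-j}\to0$ and $V-U\to0$, for each $(y,z)$ we have
$$k_n(y,z,V)-k(y,z,U)\to0\text{ in probability},\qquad k\equiv k^\circ+(M_Y-a)+(M_Z-b).$$
Assumption 2(ii) and dominated convergence give $k_n-k\to0$ in $L_2(P_n)$.

Compare the two laws of $(Y,Z,U,V)$ with densities $1+\eta k_n$ and $1+\eta h_n$ relative to $P_n$. Their observable marginals are $P'_n$ and $P_{n,h}$. Their $n$-sample log likelihood ratios are
$$n^{-1/2}\sum_ik(Y_i,Z_i,U_i)-\tfrac12\|k\|_2^2+o_{P_n}(1)$$
and the same expression with $h$ in place of $k$. By Le Cam's third lemma and the Neyman–Pearson lemma, any valid sequence of tests has asymptotic power at most
$$\Phi(\|h-k\|_2-z_\alpha)\le\Phi(\|h-k^\circ\|_2+2\delta-z_\alpha).$$
Let $\delta\to0$ and take the infimum over $k^\circ$. $\square$

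## REFERENCES

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Bonhomme, S., Jochmans, K., Newey, W. K. and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.

Bonhomme, S., Jochmans, K. and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem. Preprint.

Cai, Z., Li, R. and Zhang, Y. (2022). A distribution free conditional independence test with applications to causal discovery. *J. Mach. Learn. Res.* **23**.

Chesher, A. (1991). The effect of measurement error. *Biometrika* **78**.

Holland, P. W. and Rosenbaum, P. R. (1986). Conditional association and unidimensionality in monotone latent variable models. *Ann. Statist.* **14**.

Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* **76**.

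Jin, J., Mackey, L. and Syrgkanis, V. (2025). It's hard to be normal: The impact of noise on structure-agnostic estimation. arXiv:2507.02275.

Kiefer, J. and Wolfowitz, J. (1958). On the deviations of the empiric distribution function of vector chance variables. *Trans. Amer. Math. Soc.* **87**.

Lindsay, B. G. (1995). *Mixture Models: Theory, Geometry and Applications.* IMS, Hayward.

Mackey, L., Syrgkanis, V. and Zadik, I. (2018). Orthogonal machine learning: Power and limitations. *Proc. ICML*.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* **105**.

Neykov, M., Balakrishnan, S. and Wasserman, L. (2021). Minimax optimal conditional independence testing. *Ann. Statist.* **49**.

Petersen, L. and Hansen, N. R. (2021). Testing conditional independence via quantile regression based partial copulas. *J. Mach. Learn. Res.* **22**.

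Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3**.

Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* **48**.

Song, K. (2009). Testing conditional independence via Rosenblatt transforms. *Ann. Statist.* **37**.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10**.

Thams, N. and Lundborg, A. R. (2026). Embedding-bias in conditional independence testing. arXiv:2610.11584.

Waterman, R. P. and Lindsay, B. G. (1996). Projected score methods for approximating conditional scores. *Biometrika* **83**.

Wolfowitz, J. (1957). The minimum distance method. *Ann. Math. Statist.* **28**.

Zhang, Y., Huang, L., Yang, Y. and Shao, X. (2024). Doubly robust conditional independence testing with generative neural networks. arXiv:2407.17694.
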